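\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title{The optimal modulus of uniform property (S)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, up to absolute constants, the largest possible modulus of uniform property~$(S)$. For $0<d<2$ and $0<a\le1$,
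\[
 \sup_X U_X(d;a)\asymp\min\Big\{a,\ d\sqrt{\frac{a}{\log(2/a)}}\Big\},
\]
where $X$ ranges over the real Banach spaces of dimension at least two. This order is attained by renormings of Hilbert space. In particular, the universal bound $Cad$ asked about by Johnson and Kania is false. Spaces with an equivalent $p$-uniformly smooth norm satisfy $U_X(d;a)\le C_Xa^{p/2}d$, and a renorming of $\ell_p$ shows that this exponent is optimal. We also answer their questions on self-adjoint parts of von Neumann preduals, on $\ell_p$-sums, and on the Borel complexity of uniform property~$(S)$.
\end{abstract}
\maketitle

\section{Introduction}

Steinhaus observed that a suitably centred circle in the plane encloses any prescribed number of lattice points \cite{Steinhaus}. Zwole\'nski \cite{Zwolenski} extended this to Hilbert spaces, and Kania and Kochanek \cite{KK} found the geometric reason for it. What is needed of a Banach space is that any two distinct unit vectors can be given different norms by one arbitrarily small translation. This condition is called \emph{property~$(S)$}.

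Johnson and Kania \cite{JK} made the condition quantitative. For $x,y\in X$, $a>0$ and $0<d<2$ they set
\begin{gather*}
 U_X(x,y;a)=\sup_{\|z\|\le a}\big|\|x+z\|-\|y+z\|\big|,\\
 U_X(d;a)=\inf\{U_X(x,y;a):x,y\in S_X,\ \|x-y\|\ge d\}.
\end{gather*}
The space $X$ has \emph{uniform property~$(S)$} when all the numbers $U_X(d;a)$ are positive. If $\dim X\ge2$ and $a\ge1$, then $U_X(d;a)=d$, so only $a\le1$ is of interest.

A basic question about any modulus is how large it can be. For the modulus of convexity, Nordlander's theorem \cite{Nordlander} says that Hilbert space is extremal; see \cite{IM} for analogues involving support functionals. For $U_X$, the results of \cite{JK} all point to the order $ad$. This is the order in Hilbert spaces, in atomless $L_1$-spaces and in Gurari\u{\i} spaces. Moreover, $U_X(d;a)\le ad$ in every complex space, and
\begin{equation}\label{eq:JKC}
 U_X(d;a)\le\frac{4ad}{2+d}\qquad\text{if $X$ is not super-reflexive}
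\end{equation}
by \cite[Theorem C]{JK}. Problem~(3) of \cite{JK} asks whether $U_X(d;a)\le Cad$ holds, with a universal constant, in every real space of dimension at least two. Our main result shows that it does not, and gives the correct bound for all values of both parameters.

\begin{mainth}\label{ThA}
There are absolute constants $c,C>0$ with the following properties. For $0<d<2$ and $0<a\le1$, put
\[
 \Lambda(d;a)=\min\Big\{a,\ d\sqrt{\frac{a}{\log(2/a)}}\Big\}.
\]
\begin{enumerate}
\item[(i)] Every real Banach space $X$ of dimension at least two satisfies $U_X(d;a)\le C\Lambda(d;a)$.
\item[(ii)] For every $a\in(0,1]$ there is a real space $X$ isomorphic to $\ell_2$ such that $U_X(d;a)\ge c\Lambda(d;a)$ for all $d\in(0,2)$.
\end{enumerate}
\end{mainth}

Thus, when $d\le\sqrt a$, the ratio $U_X(d;a)/(ad)$ can be as large as $c(a\log(2/a))^{-1/2}$. When $d\ge\sqrt{a\log(2/a)}$, the trivial estimate $U_X(d;a)\le2a$ is already of the right order.

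The space in clause~(ii) depends on $a$. For a fixed space, the power of $a$ is restricted by the smoothness available after renorming.

\begin{mainth}\label{ThB}
Let $0<d<2$ and $0<a\le1$, and let $X$ be a real Banach space of dimension at least two.
\begin{enumerate}
\item[(i)] If $X$ has an equivalent norm with modulus of smoothness of power type $p\in(1,2]$, then the given norm of $X$ satisfies $U_X(d;a)\le C_Xa^{p/2}d$.
\item[(ii)] For $1<p\le2$ and $\theta>0$ there are a $(1+\theta)$-equivalent norm $N$ on $\ell_p$ and a constant $c_{p,\theta}>0$ such that, for all $d$ and $a$,
\[
 U_{(\ell_p,N)}(d;a)\ge c_{p,\theta}\,\frac{\min\{a^p,\ a^{p/2}d\}}{\log^2(2/a)}.
\]
\item[(iii)] For every $X$ there is $q>1/2$ such that $U_X(d;a)\le C_Xa^qd$ for all $d$ and $a$. No exponent $q>1/2$ works for all spaces.
\end{enumerate}
\end{mainth}

In particular, for $1<p<2$ the bound $Cad$ fails in a single small perturbation of $\ell_p$, even if $C$ may depend on the space.

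The logarithm in Theorem~\ref{ThA} comes from a competition between two effects. Let $\kappa$ be the modulus of convexity of $X$ at a fixed scale. If $\kappa$ is small, the sphere contains an almost flat segment, and its points are hard to tell apart. If $\kappa$ is large, then $X$ satisfies a martingale estimate with exponent about $1+c\kappa$, which produces points where the norm is nearly differentiable. We run a martingale along the flat segment to obtain both effects at one point. The resulting bound is essentially $d\sqrt{\kappa a}\,a^{c\kappa}$, and it is largest when $\kappa\asymp1/\log(2/a)$.

The martingale estimate goes back to Gurari\u{\i} and Gurari\u{\i} \cite{GG}, James \cite{James} and Pisier \cite{Pisier}. The link between smooth renormings and points of smoothness of arbitrary convex functions is also classical; see \cite{Fabian} and the recent paper \cite{Wang}.

For the lower bounds we cut thin caps off the unit ball of an Orlicz space. Each cap is assigned to one pair of vectors and is reached by moving that pair along a coordinate of its own. The use of uniformly exposed functionals is in the spirit of Partington's renormings with property~$\beta$ \cite{Partington}.

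We also answer three further questions from \cite{JK}. The first part of Problem~(7) asks whether the self-adjoint part of the predual of a diffuse finite von Neumann algebra has uniform property~$(S)$. It does, and the modulus has the same order as in the commutative case.

\begin{mainth}\label{ThC}
Let $\mathcal M$ be a diffuse von Neumann algebra with a faithful normal tracial state, and let $X$ be either $\mathcal M_*$ or $(\mathcal M_*)_{\rm sa}$. Then
\[
 \tfrac18ad\le U_X(d;a)\le2ad\qquad(0<d<2,\ 0<a\le1).
\]
\end{mainth}

Problem~(5), on direct sums, has a negative answer.

\begin{proposition}\label{prop:sums}
Let $1<p<\infty$ and let $H$ be the plane whose unit ball is a regular hexagon. There is no $C_p>0$ such that
\[
 U_{H\oplus_p\ell_p}(d;a)\ge C_p\min\{U_H(d;a),U_{\ell_p}(d;a)\}\qquad(0<d<2,\ a>0).
\]
\end{proposition}

Finally, we settle Problem~(6) by showing that the upper bound for the Borel complexity found in \cite{JK} is exact.

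\begin{mainth}\label{ThD}
The class of separable Banach spaces with uniform property~$(S)$ is $\Pi^0_4$-complete in the Wijsman quotient coding.
\end{mainth}

\section{Preliminaries}

Banach spaces are real and have dimension at least two. Complex spaces are regarded as real ones. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. We shall use the estimates
\[
 U_X(d;a)\le\min\{d,2a\},\qquad |U_X(x,y;a)-U_X(x',y';a)|\le\|x-x'\|+\|y-y'\|.
\]
The modulus of convexity is
\[
 \delta_X(s)=\inf\{1-\tfrac12\|x+y\|:x,y\in S_X,\ \|x-y\|\ge s\},
\]
and $\delta_X(s)\le s/2$. If $X$ is uniformly convex, then \cite[Remark 1.5]{JK} gives
\begin{equation}\label{eq:uc}
 U_X(d;a)\ge2a\,\delta_X(d)\qquad(0<a\le d/2).
\end{equation}

\begin{lemma}\label{lem:lines}
Let $x,y\in S_X$.
\begin{enumerate}
\item[(i)] $\dist(y,\R x)\ge\frac12\min\{\|x-y\|,\|x+y\|\}$.
\item[(ii)] $\dist(x-y,\R(x+y))\ge\frac12\|x-y\|$.
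\item[(iii)] If $\|x+y\|\le1$ and $a\le1$, then $U_X(x,y;a)\ge a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge0$, the norm of $y-tx$ is at least $|1-t|$ and at least $\|y-x\|-|1-t|$. Adding these bounds, and treating $-x$ in the same way, gives (i). Similarly, the norm of $(x-y)-t(x+y)$ is at least $2\min\{|t|,1\}$ and at least $\|x-y\|-2|t|$, which gives (ii). For (iii), note that $\|x-ax\|=1-a$ and $\|y-ax\|\ge1+a-a\|x+y\|\ge1$.
\end{proof}

Let $\omega_1,\omega_2,\ldots$ be independent symmetric signs. We consider dyadic martingales
\[
 M_n=\sum_{i=1}^n\omega_i\,v_i(\omega_1,\ldots,\omega_{i-1})
\]
with values in $X$. For $1\le p\le2$ and $T\ge1$, we say that $X$ satisfies $\mathrm M(p,T)$ if
\[
 \E\|M_n\|\le Tn^{1/p}\qquad(n\in\N)
\]
whenever all the $v_i$ take values in $B_X$. Every space satisfies $\mathrm M(1,1)$. If $X$ has an equivalent norm with modulus of smoothness of power type $p$, then $\E\|M_n\|^p\le C_X\sum_i\E\|v_i\|^p$ by \cite{Pisier}, so $X$ satisfies $\mathrm M(p,T)$ for some $T$.

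The next lemma follows the argument of \cite{GG,James,Pisier}. We include the proof because we need an exponent that depends linearly on the modulus of convexity, together with an absolute constant.

\begin{lemma}\label{lem:type}
Put $\delta=\delta_X(1/4)$. Then $X$ satisfies $\mathrm M(p,2)$ with $1/p=1-\delta/128$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:two-point}
 \|u+v\|^2+\tfrac{\delta}{8}\|u-v\|^2\le\big(2+\tfrac{\delta}{32}\big)\big(\|u\|^2+\|v\|^2\big)\qquad(u,v\in X).
\end{equation}
Let $m$ and $m'$ be the larger and the smaller of $\|u\|,\|v\|$, and put
\[
 E=2\|u\|^2+2\|v\|^2-\|u+v\|^2\ge(m-m')^2.
\]
If $\|u-v\|\le m/2$, then \eqref{eq:two-point} follows from $E\ge0$. Otherwise it suffices to prove that $E\ge\delta m^2/2$. When $m'\le3m/4$, this holds because $\delta\le1/8$. When $m'>3m/4$, shrink the longer vector to length $m'$. The two vectors are then at distance at least $m/4$, so $\|u+v\|\le m+m'-2\delta m'$. Hence $E\ge2\delta m'(m+m')\ge\delta m^2/2$.

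Let $\mu_n$ be the supremum of $\|M_n\|_{L_2(X)}$ over the martingales with increments in $B_X$. Write $M_{2n}=A+B$, where $A=M_n$. Conditioning on the first $n$ signs gives $\|B\|_{L_2(X)}\le\mu_n$ and $\|A-B\|_{L_2(X)}\ge\|A\|_{L_2(X)}$. Integrating \eqref{eq:two-point}, we obtain
\[
 \mu_{2n}^2\le\big(4-\tfrac{\delta}{16}\big)\mu_n^2,\qquad\text{so}\qquad \mu_{2n}\le2\big(1-\tfrac{\delta}{128}\big)\mu_n\le2^{1/p}\mu_n.
\]
Since $\mu_1=1$ and $(\mu_n)$ is non-decreasing, $\mu_n\le2n^{1/p}$.
\end{proof}

\section{Proofs}

\subsection{The upper estimates}

All the upper bounds in Theorems~\ref{ThA} and~\ref{ThB} follow from one proposition.

\begin{proposition}\label{prop:upper}
Suppose that $X$ satisfies $\mathrm M(p,T)$ and that $\delta_X(1/4)<\kappa\le1/4$. Then
\[
 U_X(d;a)\le CT\kappa^{1-p/2}a^{p/2}d\qquad(0<d<2,\ 0<a\le2^{-12}\kappa/T).
\]
\end{proposition}

\begin{proof}
If $d>1/320$, the assertion follows from $U_X(d;a)\le2a$ and $a\le\kappa$. Assume that $d\le1/320$, and put
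\[
 r_0=(3Ta/\kappa)^{p/2},\qquad r=\max\{10d,r_0\},\qquad \rho=\kappa r^{2/p}/T,\qquad \gamma=2^{14}\kappa r^2.
\]
Then $r\le1/32$ and $\rho\ge3a$.

Choose $u,v\in S_X$ with $\|u-v\|\ge1/4$ whose midpoint $x_0$ has norm greater than $1-\kappa$. Put $h=(u-v)/\|u-v\|$. By convexity,
\begin{equation}\label{eq:flat}
 \|x_0+\sigma h\|\le1\qquad(|\sigma|\le1/8).
\end{equation}
Let $D$ be the closed ball of radius $1/8$ centred at $x_0$. Every $x\in D$ satisfies
\begin{equation}\label{eq:transversal}
 \tfrac58\le\|x\|\le\tfrac98,\qquad \dist(h,\R x)\ge\tfrac14.
\end{equation}
Indeed, $\|h-tx\|<1/4$ would imply $|t|<2$ and then $\|h-tx_0\|<1/2$, contrary to Lemma~\ref{lem:lines}(ii). Finally, set
\[
 Q=\{\sigma h+z:|\sigma|\le r,\ \|z\|\le\rho\}.
\]

\smallskip\noindent
\emph{Step 1: there is $x\in D$ such that}
\begin{equation}\label{eq:good}
 \|x+w\|+\|x-w\|\le2\|x\|+2\gamma\qquad(w\in Q).
\end{equation}
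Suppose not. For each $x\in D$, choose $\sigma(x)\in[-r,r]$ and $z(x)\in\rho B_X$ such that $w=\sigma(x)h+z(x)$ violates \eqref{eq:good}. We define a martingale $x_k=x_0+S_kh+Z_k$, starting from $S_0=0$ and $Z_0=0$. Call it \emph{active} at time $k$ if $|S_k|<1/16$ and $\|Z_k\|<1/16$. In that case $x_k\in D$, and we put
\[
 S_{k+1}=S_k+\omega_{k+1}\sigma(x_k),\qquad Z_{k+1}=Z_k+\omega_{k+1}z(x_k).
\]
Otherwise we put $S_{k+1}=S_k$ and $Z_{k+1}=Z_k$. In particular, $|S_k|\le1/8$ at all times.

Let $n=\lfloor(32r)^{-2}\rfloor$, so that $n\ge2^{-11}r^{-2}$. We have
\[
 \E S_n^2\le nr^2\le2^{-10},\qquad \E\|Z_n\|\le\rho Tn^{1/p}\le\kappa/32.
\]
By Markov's inequality, the martingale is inactive at time $n$ with probability at most $1/4+1/8$. Hence it is active at all times up to $n$ with probability at least $1/2$. Each active step increases the conditional expectation of the norm by more than $\gamma$. Therefore
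\[
 \E\|x_n\|-\|x_0\|\ge n\gamma/2\ge4\kappa.
\]
On the other hand, \eqref{eq:flat} gives $\E\|x_n\|\le1+\kappa/32$, while $\|x_0\|>1-\kappa$. This is a contradiction.

\smallskip\noindent
\emph{Step 2: a pair of unit vectors obtained from $x$.}
Fix $x\in D$ satisfying \eqref{eq:good}. Let $g\in S_{X^*}$ norm $x$, and put
\[
 R(w)=\|x+w\|-\|x\|-g(w).
\]
This function is convex and non-negative, $R(0)=0$, and $R\le2\gamma$ on $Q$ by \eqref{eq:good}. Writing $|\cdot|_Q$ for the Minkowski functional of $Q$, we infer from convexity that
\begin{equation}\label{eq:Lip}
 |R(w)-R(w')|\le4\gamma|w-w'|_Q\qquad(w,w'\in\tfrac12Q).
\end{equation}
Note that $|h|_Q\le1/r$ and $|z|_Q\le\|z\|/\rho$ for every $z\in X$.

Put $\sigma=5d\le r/2$, $s=\|x\|$ and $t=\|x+\sigma h\|$. Then $s,t\in[1/2,5/4]$ and $|s-t|\le\sigma$. By \eqref{eq:transversal}, the unit vectors
\[
 \xi=x/s,\qquad \eta=(x+\sigma h)/t
\]
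satisfy $\|\xi-\eta\|\ge\sigma/(4t)\ge d$. For $\|z\|\le a$, the definition of $R$ gives
\[
 \|\xi+z\|=1+g(z)+\frac{R(sz)}s,\qquad
 \|\eta+z\|=1+g(z)+\frac{R(\sigma h+tz)-R(\sigma h)}t.
\]
All the arguments of $R$ here, as well as $tz$, belong to $\frac12Q$. Put $\Delta=\|\eta+z\|-\|\xi+z\|$. Applying \eqref{eq:Lip} to the two fractions separately gives $|\Delta|\le8\gamma a/\rho$. Alternatively, write
\[
 \Delta=\frac{R(\sigma h+tz)-R(tz)}t-\frac{R(\sigma h)}t+\frac{R(tz)-R(sz)}t+R(sz)\Big(\frac1t-\frac1s\Big).
\]
The absolute values of the four terms are at most $8\gamma\sigma/r$, $8\gamma\sigma/r$, $3\gamma\sigma$ and $8\gamma\sigma$, respectively. Thus $|\Delta|\le17\gamma\sigma/r$. Together, the two estimates show that
\[
 U_X(d;a)\le C\min\{\kappa rd,\ Tar^{2-2/p}\}.
\]
If $r=r_0$, the first expression equals $\kappa r_0d$. If $r=10d\ge r_0$, then, since $p\le2$, the second is at most
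\[
 10Tad\,r_0^{1-2/p}=\tfrac{10}3\kappa r_0d.
\]
In both cases $U_X(d;a)\le C\kappa r_0d\le3CT\kappa^{1-p/2}a^{p/2}d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}(i)]
Put $L=\log(2/a)$. Since $U_X(d;a)\le\min\{d,2a\}$, it suffices to prove that $U_X(d;a)\le Cd\sqrt{a/L}$ when $a$ is below an absolute constant. We may therefore assume that $L\ge8$ and $a\le2^{-13}/L$.

Let $\delta$ and $p$ be as in Lemma~\ref{lem:type}, and set $\kappa=\delta+1/L$. Then $\kappa\le1/4$ and $\delta/128\le p-1\le\kappa$. Proposition~\ref{prop:upper}, with $T=2$, gives
\[
 U_X(d;a)\le Cd\sqrt{\kappa a}\,(a/\kappa)^{(p-1)/2}.
\]
Now $\kappa^{-(p-1)/2}\le\kappa^{-\kappa}\le2$ and $a^{(p-1)/2}\le2e^{-\delta L/256}$. Consequently,
\[
 U_X(d;a)\le Cd\sqrt{a/L}\cdot\sqrt{1+\delta L}\,e^{-\delta L/256}.
\]
The function $t\mapsto\sqrt{1+t}\,e^{-t/256}$ is bounded on $[0,\infty)$, which completes the proof.
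\end{proof}

\subsection{Cutting the ball of an Orlicz space}

Fix $1<p\le2$ and $\beta\ge0$, and put
\[
 \varphi(s)=(\beta^2+s^2)^{p/2}-\beta^p,\qquad \Phi(x)=\sum_i\varphi(x_i).
\]
Let $Z=Z_{p,\beta}$ be the Orlicz sequence space with unit ball $\{x:\Phi(x)\le1\}$. Thus $Z_{p,0}=\ell_p$, while $Z_{p,\beta}$ is isomorphic to $\ell_2$ for $\beta>0$. The unit vectors $e_n$ form a $1$-symmetric basis of $Z$. Since $\varphi(s)\le|s|^p$, we have $\|e_n\|\le1$.

The function $\varphi$ is convex, $t\mapsto\varphi(\sqrt t)$ is concave, and both vanish at zero. Hence
\begin{equation}\label{eq:phi1}
 \varphi(s)\le s\varphi'(s)\le2\varphi(s),\qquad \varphi(\lambda s)\le\lambda^2\varphi(s)\quad(\lambda\ge1).
\end{equation}
For $s\ne0$, direct calculation gives
\begin{gather}
 \varphi(s)\le s^2(\beta^2+s^2)^{p/2-1},\label{eq:phi2}\\
 \varphi''(s)=p(\beta^2+s^2)^{p/2-2}\big(\beta^2+(p-1)s^2\big)\ge(p-1)(\beta^2+s^2)^{p/2-1}.\label{eq:phi3}
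\end{gather}
For $0<b\le1/2$ we introduce the parameters
\[
 K=\frac{32}{p-1},\qquad \varepsilon(b)=\frac12\int_0^{b/2}s\varphi''(s)\,ds.
\]
By \eqref{eq:phi1}, $0<\varepsilon(b)\le b$. For a non-zero $u\in c_{00}$, write $\widehat u=u/\|u\|$ and define
\[
 g_u(v)=\frac{\sum_i\varphi'(\widehat u_i)v_i}{\sum_i\varphi'(\widehat u_i)\widehat u_i}\qquad(v\in Z).
\]
This functional has the same support as $u$, and $g_u(u)=\|u\|$.

\begin{lemma}\label{lem:orlicz}
\begin{enumerate}
\item[(i)] If $0\ne u\in c_{00}$ and $v\in S_Z$, then $g_u(v)\le1-\|\widehat u-v\|^2/K$. In particular, $\|g_u\|=1$.
\item[(ii)] Let $x\in c_{00}$, $\frac12\le\|x\|\le1$, $n>\max\supp x$ and $w=x+be_n$. Then, with $\varepsilon=\varepsilon(b)$,
\[
 \|x\|\le(1-\varepsilon)\|w\|,\qquad |g_w(v)|\le(1-\varepsilon)\|v\|\quad\text{whenever }v_n=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B(s,t)=\varphi(t)-\varphi(s)-\varphi'(s)(t-s)\ge0$. The denominator in the definition of $g_u$ lies in $[1,2]$, by \eqref{eq:phi1}. For $v\in S_Z$ we have $\Phi(v)=\Phi(\widehat u)=1$, and so
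\begin{equation}\label{eq:Bregman}
 1-g_u(v)\ge\tfrac12\sum_iB(\widehat u_i,v_i).
\end{equation}

For (i), write $\widehat u-v=\|\widehat u-v\|\,h$ with $h\in S_Z$, and put $m_i=\max\{|\widehat u_i|,|v_i|\}$. Taylor's formula and \eqref{eq:phi3} give
\[
 \sum_iB(\widehat u_i,v_i)\ge\frac{p-1}2\,\|\widehat u-v\|^2\,\Sigma,\qquad
 \Sigma=\sum_{m_i>0}(\beta^2+m_i^2)^{p/2-1}h_i^2.
\]
We may assume that $\widehat u\ne v$, so that $h_i=0$ whenever $m_i=0$. The indices with $|h_i|\le m_i/4$ contribute at most $\frac14\sum_i\varphi(m_i)\le\frac12$ to the sum $\Phi(h)=1$. For each remaining index, \eqref{eq:phi2} gives
\[
 \varphi(h_i)\le4(\beta^2+m_i^2)^{p/2-1}h_i^2.
\]
Hence $\Sigma\ge1/8$, and (i) follows from \eqref{eq:Bregman}.

For (ii), put $\tau=b/\|w\|\ge b/2$. Then
\[
 2\varepsilon\le\int_0^\tau s\varphi''(s)\,ds=\tau\varphi'(\tau)-\varphi(\tau)=B(\tau,0)\le\varphi(\tau).
\]
If $v\in S_Z$ and $v_n=0$, keeping only the $n$th term in \eqref{eq:Bregman} gives $g_w(v)\le1-\varepsilon$. The same applies to $-v$. Finally, the last inequality in \eqref{eq:phi1} implies that $\|y\|^2\le\Phi(y)$ for $y\in B_Z$. Thus
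\[
 \|x\|^2/\|w\|^2\le\Phi(x/\|w\|)=1-\varphi(\tau)\le(1-\varepsilon)^2.\qedhere
\]
\end{proof}

Let $\mathscr D$ be the countable set of finitely supported vectors $x$ with rational coordinates and $\frac12\le\|x\|\le1$. For $x\ne0$ and $y\in Z$, put
\[
 \eta_b(x,y)=\min\Big\{\frac{\varepsilon(b)}8,\ \frac12\sqrt{\frac{\varepsilon(b)}K}\,\dist(y,\R x)\Big\}.
\]

\begin{lemma}\label{lem:cut}
Let $I\subseteq\N$ be infinite, let $0<b\le1/2$, and put $\varepsilon=\varepsilon(b)$. There is a norm $N$ on $Z$ with $\|\cdot\|\le N\le(1+\varepsilon)\|\cdot\|$ and with the following properties.
\begin{enumerate}
\item[(i)] If $x\in c_{00}$, $n>\max\supp x$, $n\notin I$ and $s\in\R$, then
\[
 N(x+se_n)=\max\{\|x+se_n\|,N(x)\}.
\]
\item[(ii)] For all $x,y\in\mathscr D$ there are arbitrarily large $n\in I$ such that
\[
 N(x+be_n)=\|x+be_n\|,\qquad N(y+be_n)=\|y+be_n\|+\eta_b(x,y).
\]
\end{enumerate}
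\end{lemma}

\begin{proof}
Choose $J\subseteq I$ and pairs $(x_n,y_n)\in\mathscr D\times\mathscr D$, indexed by $n\in J$, so that every pair occurs infinitely often and $x_n,y_n$ are supported in $[1,n)$. Put
\[
 u_n=x_n+be_n,\qquad v_n=y_n+be_n,\qquad g_n=g_{v_n},\qquad \rho_n=\dist(y_n,\R x_n).
\]
By the Hahn--Banach theorem and the monotonicity of the basis, there is $k_n\in B_{Z^*}$, supported in $[1,n)$, with $k_n(x_n)=0$ and $k_n(y_n)=\rho_n$. Choose $0\le t_n\le\frac12\sqrt{\varepsilon/K}$ such that $t_n\rho_n=\eta_b(x_n,y_n)$, and define
\[
 f_n=g_n+t_nk_n,\qquad N(w)=\max\Big\{\|w\|,\ \sup_{n\in J}|f_n(w)|\Big\}.
\]
Each $f_n$ is supported in $[1,n]$.

We claim that
\begin{equation}\label{eq:tilt}
 |f_n(w)|\le\tfrac12|g_n(w)|+\tfrac12(1+\varepsilon)\|w\|\qquad(w\in Z).
\end{equation}
Let $\|w\|=1$ and write $g_n(w)=1-s$. Lemma~\ref{lem:orlicz}(i) gives $\|w-\widehat v_n\|\le\sqrt{Ks}$. Since $\|v_n\|\ge1/2$, it follows that $k_n(w)\le2\rho_n+\sqrt{Ks}$. Hence
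\[
 t_nk_n(w)\le\frac\varepsilon4+\frac12\sqrt{\varepsilon s}\le\frac\varepsilon2+\frac s2.
\]
Thus $f_n(w)\le\frac12g_n(w)+\frac12(1+\varepsilon)$. Applying this also to $-w$ proves \eqref{eq:tilt}.

In particular, $N\le(1+\varepsilon)\|\cdot\|$. Combining \eqref{eq:tilt} with Lemma~\ref{lem:orlicz}(ii), we also obtain
\begin{equation}\label{eq:later}
 |f_m(w)|\le\|w\|\qquad\text{whenever $m\in J$ and $w_m=0$}.
\end{equation}

In the situation of (i), we have $f_m(x+se_n)=f_m(x)$ for $m<n$. By \eqref{eq:later}, the functionals $f_m$ with $m>n$ affect neither $N(x+se_n)$ nor $N(x)$. As $n\notin J$ and $\|x\|\le\|x+se_n\|$, this proves (i).

For (ii), take $n\in J$ with $(x_n,y_n)=(x,y)$. For $m<n$, Lemma~\ref{lem:orlicz}(ii) gives
\[
 |f_m(u_n)|=|f_m(x)|\le(1+\varepsilon)\|x\|\le\|u_n\|,
\]
and likewise $|f_m(v_n)|\le\|v_n\|$. For $m>n$, the same bounds follow from \eqref{eq:later}. Finally,
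\[
 |f_n(u_n)|=|g_n(u_n)|\le\|u_n\|,\qquad f_n(v_n)=\|v_n\|+t_n\rho_n.\qedhere
\]
\end{proof}

Property (i) allows us to average norms built at different scales without cancellation.

\begin{proposition}\label{prop:lower}
Let $0<b_j\le1/2$ and $\lambda_j\ge0$ for $j\ge1$, with $\sum_j\lambda_j=1$. There is a norm $N$ on $Z$ such that $\|\cdot\|\le N\le(1+\sup_jb_j)\|\cdot\|$ and
\[
 U_{(Z,N)}(d;a)\ge\frac{\lambda_j}{32}\min\Big\{\varepsilon(b_j),\ d\sqrt{\frac{\varepsilon(b_j)}K}\Big\}
\]
whenever $j\ge1$, $2b_j\le a\le1$ and $0<d<2$.
\end{proposition}

\begin{proof}
Partition $\N$ into infinite sets $I_0,I_1,I_2,\ldots$ For $j\ge1$, let $N_j$ be the norm given by Lemma~\ref{lem:cut} for $I_j$ and $b_j$. Put $N=\sum_{j\ge1}\lambda_jN_j$.

Fix $j$ and $x,y\in\mathscr D$. Choose $n\in I_j$ as in Lemma~\ref{lem:cut}(ii) and $n'\in I_0$, both beyond the supports of $x$ and $y$. Put $z=b_je_n$ and $z'=b_je_{n'}$, so that $N(z),N(z')\le a$. For $i\ne j$, Lemma~\ref{lem:cut}(i) and the symmetry of the basis give
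\[
 N_i(x+z)=N_i(x+z'),\qquad N_i(y+z)=N_i(y+z').
\]
By Lemma~\ref{lem:orlicz}(ii), $N_j(x)\le\|x+z'\|$ and $N_j(y)\le\|y+z'\|$. Lemma~\ref{lem:cut}(i) therefore gives $N_j(x+z')=\|x+z\|$ and $N_j(y+z')=\|y+z\|$. Summing, we obtain
\[
 N(x+z)=N(x+z'),\qquad N(y+z)=N(y+z')+\lambda_j\eta_{b_j}(x,y).
\]
One of the two perturbations $z,z'$ thus shows that
\begin{equation}\label{eq:pair}
 U_{(Z,N)}(x,y;a)\ge\tfrac12\lambda_j\eta_{b_j}(x,y).
\end{equation}
Both sides are continuous in $x$ and $y$. Hence \eqref{eq:pair} holds whenever $\|x\|,\|y\|\in[\frac12,1]$, and in particular on the unit sphere of $N$.

Now let $N(x)=N(y)=1$ and $N(x-y)\ge d$. If $N(x+y)\le1$, Lemma~\ref{lem:lines}(iii) gives $U_{(Z,N)}(x,y;a)\ge a\ge\varepsilon(b_j)$. Otherwise, Lemma~\ref{lem:lines}(i) and $N\le2\|\cdot\|$ show that, in the norm of $Z$,
\[
 \dist(y,\R x)\ge\tfrac14\min\{d,1\}\ge d/8.
\]
Substituting this in \eqref{eq:pair} finishes the proof.
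\end{proof}

\subsection{Proofs of Theorems~\ref{ThA} and~\ref{ThB}}

\begin{proof}[Proof of Theorem~\ref{ThA}(ii)]
As the modulus is non-decreasing in $a$, we may assume that $a\le1/2$. Take
\[
 b=\beta=\frac a2,\qquad p=1+\frac1{\log(2/a)}.
\]
Then $Z_{p,\beta}$ is isomorphic to $\ell_2$, $K=32\log(2/a)$ and $b^p=b/e$. For $0<s\le b/2$, formula \eqref{eq:phi3} gives
\[
 \varphi''(s)\ge b^2(5b^2/4)^{p/2-2}\ge\tfrac12b^{p-2}.
\]
Hence $\varepsilon(b)\ge b^p/32=a/(64e)$. Apply Proposition~\ref{prop:lower} with all $b_j$ equal to $b$ and with $\lambda_1=1$. The resulting norm satisfies $U(d;a)\ge c\Lambda(d;a)$ for every $d\in(0,2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThB}]
In the upper estimates we may assume that $a$ is small, since $U_X(d;a)\le d$. Clause~(i) is Proposition~\ref{prop:upper} with $\kappa=1/4$.

For clause~(ii), assume that $\theta\le1/2$ and take $\beta=0$. Then $Z=\ell_p$ and $\varepsilon(b)=\frac12(p-1)(b/2)^p$. Apply Proposition~\ref{prop:lower} with
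\[
 b_j=\theta2^{-j},\qquad \lambda_j=\frac1{j(j+1)}.
\]
Given $a\in(0,1]$, let $j\ge1$ be least with $2b_j\le a$. Then $b_j\ge\theta a/4$ and $j\le\log_2(4/a)$, which gives the stated estimate.

For clause~(iii), suppose first that $\delta_X(1/4)>0$. By Lemma~\ref{lem:type}, $X$ satisfies $\mathrm M(p,2)$ for some $p>1$. Proposition~\ref{prop:upper} with $\kappa=1/4$ then gives the assertion with $q=p/2$. If $\delta_X(1/4)=0$, the same proposition with $p=T=1$ and $\kappa=2^{12}a$ gives $U_X(d;a)\le Cad$. Finally, given $q>1/2$, choose $1<p<\min\{2q,2\}$ and take $d=a^{p/2}$ in clause~(ii). Then $U_{(\ell_p,N)}(d;a)/(a^qd)\to\infty$ as $a\to0$.
\end{proof}

\subsection{Von Neumann preduals}

\begin{proof}[Proof of Theorem~\ref{ThC}]
Identify $\mathcal M_*$ with $L_1(\mathcal M,\tau)$, where $\tau$ is the trace. The space $X$ contains a real atomless $L_1$-space, so the upper bound follows from \eqref{eq:JKC}.

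Let $x,y\in S_X$ and put $h=y-x$. Since $\mathcal M$ is finite, $h=k|h|$ for some unitary $k\in\mathcal M$. In the self-adjoint case we take $k=k^*$. Put
\[
 (w_1,w_2,w_3,w_4)=(x,y,x^*k,y^*k),\qquad A=\Big(\sum_{i=1}^4w_i^*w_i\Big)^{1/2}.
\]
The operator $A$ is the modulus of the column with entries $w_i$, so the triangle inequality gives $\tau(A)\le4$. Since $w_i^*w_i\le A^2$, we can write $w_i=c_iA$ with contractions $c_i\in\mathcal M$. In the self-adjoint case, $A^2=x^2+y^2+kx^2k+ky^2k$ commutes with $k$.

Choose a maximal abelian $*$-subalgebra of $\mathcal M$ containing the spectral projections of $A$, and also containing $k$ in the self-adjoint case. It is diffuse. By Lyapunov's convexity theorem, it contains a projection $e$ such that
\[
 \tau(Ae)=\tfrac a8\tau(A)\le\tfrac a2,\qquad \tau(|h|e)=\tfrac a8\|h\|_1.
\]
As $e$ commutes with $A$, we have $\|w_ie\|_1\le\tau(Ae)\le a/2$ for each $i$.

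Put $f=kek^*$ and $Pw=(1-f)w(1-e)$. In the self-adjoint case $f=e$, so $P$ maps $X$ into itself in both cases. For $w\in\{x,y\}$,
\[
 \|w-Pw\|_1\le\|we\|_1+\|fw\|_1=\|we\|_1+\|w^*ke\|_1\le a.
\]
For every $v\in L_1(\mathcal M,\tau)$, the operator $Pv+fve$ is the average of $v$ and $(1-2f)v(1-2e)$. Its two summands have orthogonal left supports and orthogonal right supports. Thus
\[
 \|v\|_1\ge\|Pv\|_1+\|fve\|_1.
\]
Apply this to $v=Px+h$ and to $v=Py-h$, noting that $\|fhe\|_1=\tau(|h|e)$. With $z=Px-x$ and $z'=Py-y$, we obtain
\begin{align*}
 \|y+z\|_1-\|x+z\|_1&\ge\|Py\|_1-\|Px\|_1+\tfrac a8\|h\|_1,\\
 \|x+z'\|_1-\|y+z'\|_1&\ge\|Px\|_1-\|Py\|_1+\tfrac a8\|h\|_1.
\end{align*}
One of the right-hand sides is at least $\frac a8\|x-y\|_1$.
\end{proof}

\subsection{Direct sums}

\begin{proof}[Proof of Proposition~\ref{prop:sums}]
Each edge of $B_H$ has length one in the norm of $H$. We first show that, for each $d\in(1,2)$ and all sufficiently small $a$, we have $U_H(d;a)\ge ca$ with an absolute constant $c$.

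For $u\in S_H$, let $F_u$ be the set of vertices of $B_{H^*}$ that norm some point of $u+aB_H$. For small $a$, this set consists of one vertex or of two adjacent vertices. If $\|u-v\|\ge d>1+4a$, then $F_u$ and $F_v$ are disjoint, and hence so are their convex hulls. There are only finitely many possibilities for these sets. Therefore there is $z\in S_H$ with $g(z)\ge f(z)+c$ for all $f\in F_u$ and $g\in F_v$. It follows that $\|v+az\|-\|u+az\|\ge ca$, as required. By \eqref{eq:uc}, we also have $U_{\ell_p}(d;a)\ge2a\,\delta_{\ell_p}(1)$ for $d>1$ and $a\le1/2$.

Now fix $0<t<1/2$ and put $s=(1-t^p)^{1/p}$. Choose $u,v$ in the relative interior of one edge of $B_H$, and consider the unit vectors
\[
 x=(su,te_1),\qquad y=(sv,-te_1)
\]
in $H\oplus_p\ell_p$. If $\|u-v\|$ is close enough to one, their distance $d$ lies in $(1,2)$. For sufficiently small $a\le t$ and $\|z\|\le a$, the $H$-components of $x+z$ and $y+z$ have equal norms. Hence
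\[
 \big|\|x+z\|^p-\|y+z\|^p\big|\le(t+a)^p-(t-a)^p\le2pa(2t)^{p-1}.
\]
Both $\|x+z\|$ and $\|y+z\|$ are at least $1/2$, so $U_{H\oplus_p\ell_p}(d;a)\le2a(4t)^{p-1}$. Since $t$ is arbitrarily small, no constant $C_p$ can exist.
\end{proof}

\section{Borel complexity}

In the Wijsman quotient coding, a closed subspace $F$ of $\ell_1$ represents the space $\ell_1/F$. The topology is generated by the functions $F\mapsto\dist(v,F)$ for $v\in\ell_1$. By \cite[Proposition 4.1]{JK}, the codes of spaces with uniform property~$(S)$ form a $\Pi^0_4$ set. To prove hardness we need a criterion for $\ell_2$-sums.

\begin{lemma}\label{lem:l2sum}
The space $X=(\bigoplus_{i\in\N}X_i)_{\ell_2}$ has uniform property~$(S)$ if and only if $\inf_iU_{X_i}(d;a)>0$ for all $d\in(0,2)$ and $a>0$.
\end{lemma}

\begin{proof}
It suffices to consider $a\le1/2$. For $x,y\in S_{X_i}$, the difference $\|x+z\|^2-\|y+z\|^2$ depends only on the $i$th coordinate of $z$. Hence $U_X(d;a)\le3U_{X_i}(d;a)$, which proves necessity.

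For sufficiency, fix $d$ and $a$, and put
\[
 G(u,v;z)=\|v+z\|^2-\|u+z\|^2-\|v\|^2+\|u\|^2.
\]
We claim that there is $\gamma>0$, independent of $i$, with the following property. If $u,v\in X_i$, $m=\max\{\|u\|,\|v\|\}$ and $\|u-v\|\ge dm/2$, then $|G(u,v;z)|\ge\gamma m^2$ for some $z\in X_i$ with $\|z\|\le am$.

We may assume that $\|u\|\le\|v\|=1$. Put $\mu=\inf_iU_{X_i}(d/4;a)$ and $\theta=\min\{d/4,\mu/20\}$. If $\|u\|\le1-\theta$, then $G(u,v;av)\ge2a\theta$. Otherwise $u'=u/\|u\|$ is at distance at least $d/4$ from $v$. Thus $|G(u',v;z)|\ge\mu/2$ for some $z$ with $\|z\|\le a$. Replacing $u'$ by $u$ changes $G$ by at most $5\theta\le\mu/4$. This proves the claim.

Let $x,y\in S_X$ with $\|x-y\|\ge d$, and put $m_i=\max\{\|x_i\|,\|y_i\|\}$. Then $\sum_im_i^2\le2$. The indices with $\|x_i-y_i\|<dm_i/2$ contribute at most $d^2/2$ to $\|x-y\|^2$. The sum of $m_i^2$ over the other indices is therefore at least $d^2/8$. For each of these, choose $z_i$ as in the claim. Retain a set of them on which $G(x_i,y_i;z_i)$ has constant sign and $\sum m_i^2\ge d^2/16$, and put $z_i=0$ elsewhere. Then $\|z\|\le2a$ and
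\[
 \big|\|y+z\|^2-\|x+z\|^2\big|\ge\gamma d^2/16.
\]
Consequently $U_X(d;2a)\ge\gamma d^2/64$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThD}]
Let $|\cdot|$ be the Euclidean norm on $\R^2$, and let $|\cdot|_k$ be the norm whose unit ball is a regular $4k$-gon circumscribed about the unit disc. For $k,m\ge1$, let $E_{k,m}$ be $\R^2$ with the norm
\[
 \big(1-\tfrac1m\big)|\cdot|_k+\tfrac1m|\cdot|,
\]
and put $W_{k,m}=L_2([0,1];E_{k,m})$. We identify $E_{k,m}$ with the constant functions in $W_{k,m}$. We use four facts.
\begin{enumerate}
\item[(a)] Each $E_{k,m}$ is uniformly convex, so it has uniform property~$(S)$ by \eqref{eq:uc}.
\item[(b)] For each $k$ there are $d_k$ and $a_k$ such that $U_{E_{k,m}}(d_k;a_k)\to0$ as $m\to\infty$. Indeed, the norms converge to $|\cdot|_k$, for which two interior points of an edge cannot be distinguished by small translations.
\item[(c)] For all $d$ and $a$, we have $\liminf_k\inf_mU_{E_{k,m}}(d;a)>0$. Indeed, as $k\to\infty$, the norms converge to the Euclidean norm uniformly in $m$.
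\item[(d)] $U_{W_{k,m}}(d;a)\ge a^2d^2/4$ for $a\le1$, by the proof of \cite[Theorem A(i)]{JK}.
\end{enumerate}

For $\alpha\in\{0,1\}^{\N^3}$, put $X^\alpha_{k,m}=W_{k,m}$ if $\alpha(k,m,l)=1$ for some $l$, and $X^\alpha_{k,m}=E_{k,m}$ otherwise. Let $X^\alpha$ be the $\ell_2$-sum of these spaces. By (a)--(d) and Lemma~\ref{lem:l2sum}, $X^\alpha$ has uniform property~$(S)$ exactly when $\alpha$ belongs to
\[
 \mathscr P=\{\alpha:\text{for every $k$ and all but finitely many $m$, there is $l$ with }\alpha(k,m,l)=1\}.
\]
The set $\mathscr P$ is the countable power of a standard $\Sigma^0_3$-complete set, and is therefore $\Pi^0_4$-complete; see \cite[Section 23.A]{Kechris}.

It remains to choose codes continuously. Let $W$ be the $\ell_2$-sum of the spaces $W_{k,m}$. Fix a dense sequence $(w_j)$ in $B_W$ whose terms have finitely many non-zero coordinates. Let $P^\alpha_l$ be the contractive projection on $W$ which acts on $W_{k,m}$ as the identity if $\alpha(k,m,l')=1$ for some $l'\le l$, and as the integral otherwise. The vectors $P^\alpha_lw_j$, for $j,l\in\N$, form a dense subset of $B_{X^\alpha}$. Hence
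\[
 T_\alpha\colon\ell_1(\N^2)\to X^\alpha,\qquad T_\alpha e_{j,l}=P^\alpha_lw_j,
\]
is a metric quotient map, and $\dist(v,\ker T_\alpha)=\|T_\alpha v\|$. For finitely supported $v$, this number depends on only finitely many values of $\alpha$. By uniform approximation, it is continuous in $\alpha$ for every $v$. Thus $\alpha\mapsto\ker T_\alpha$ is a continuous reduction of $\mathscr P$ to the class in question.
\end{proof}

\section{Open problems}

The results above suggest the following questions.
\begin{enumerate}
\item What is the order of $\sup U_X(d;a)$ when $X$ ranges over finite-dimensional spaces only? The proof of Lemma~\ref{lem:cut} needs an unused coordinate beyond the support of every pair, so it does not apply there.
\item Can the logarithmic factor in Theorem~\ref{ThB}(ii) be removed for $1<p<2$? Proposition~\ref{prop:lower} removes it at any one prescribed value of $a$.
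\item Theorem~\ref{ThC} determines the order of $U_{\mathcal M_*}$ but not its exact value. Is $U_{\mathcal M_*}(d;a)=ad$ for $a\le1$, as asked in the second part of Problem~(7) of \cite{JK}?
\end{enumerate}

\end{document}
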